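\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ao}{\mathring{A}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{The Kwong--Miao Monotone Quantity\\ via Parallel Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the monotonicity theorem of Kwong and Miao for the inverse mean
curvature flow in $\R^n$, including its equality case. The derivative of their quantity and the sign
of that derivative are both read off from the area element of parallel hypersurfaces. The proof uses
no curvature evolution equation, no Reilly formula and no boundary value problem.
\end{abstract}

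\section{Statement of the Result}

The inverse mean curvature flow yields geometric inequalities through quantities that change in only
one direction, such as the Hawking mass in the work of Huisken and Ilmanen \cite{HI} and the
Minkowski-type functional of Brendle, Hung and Wang \cite{BHW}. In \cite{KM1}, Kwong and Miao found
such a quantity in Euclidean space. The purpose of this note is to prove their theorem by calculus alone.

Throughout, $n\ge 2$ and hypersurfaces are smooth, closed and connected. (Connectedness matters only
in the equality cases.) We write $\nu$ for the outward unit normal, $H$ for the sum of the principal
curvatures, $d\mu$ for the area element, and $r$ for the distance to an arbitrary fixed point $O$.

\begin{thm}[Kwong and Miao \cite{KM1}] \label{thm-monotone}
Let $X:\Sigma\times I\to\R^n$, with $I$ an open interval, be a smooth family of embedded hypersurfaces
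$\Sigma_t$ with $H>0$, bounding regions $\Omega_t$ and moving by
\begin{equation}\label{eq-flow}
\frac{\p X}{\p t}=\frac1H\,\nu .
\end{equation}
Then
\begin{equation}\label{eq-Q}
Q(t)=e^{-\frac{n-2}{n-1}t}\left[n\V(\Omega_t)-\frac1{n-1}\int_{\Sigma_t}r^2H\,d\mu\right]
\end{equation}
satisfies $Q'(t)\ge0$, with equality exactly at those times when $\Sigma_t$ is a round sphere.
In particular, $Q$ is constant precisely when all the $\Sigma_t$ are round spheres.
\end{thm}

Kwong and Miao used Theorem \ref{thm-monotone} to obtain the following inequality for star-shaped
hypersurfaces. That assumption was later removed in \cite{K, KM2}.

\begin{thm}[\cite{KM1, K, KM2}] \label{thm-ineq}
If an embedded hypersurface $\Sigma\subset\R^n$ with $H\ge0$ bounds the region $\Omega$, then
\begin{equation}\label{eq-ineq}
n\V(\Omega)\le\frac1{n-1}\int_\Sigma r^2H\,d\mu .
\end{equation}
Equality holds exactly for the spheres centered at $O$.
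\end{thm}

Let us compare our proof with earlier work. The only proof of Theorem \ref{thm-monotone} that we know
in the literature is the original one; the sequel \cite{KM2} treats other inverse curvature flows and
refers to \cite{KM1} for this one. That proof starts from the evolution equations of $H$ and $d\mu$ and
integrates the Laplacian of $1/H$ by parts. It then quotes the Heintze--Karcher inequality and its
equality case from Ros \cite{Ros}, where they are obtained by solving a Dirichlet problem and applying
Reilly's formula \cite{Reilly}. One can lighten this by substituting the proof of Montiel and Ros
\cite{MR}. The equality case then rests on the classification of umbilic hypersurfaces, and needs a
different argument for $n=2$.

Our proof uses a single construction, the map $X+s\nu$. We keep the covering argument of
Heintze--Karcher \cite{HK} and Montiel--Ros \cite{MR}, which we give in full, and replace the other two steps.
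\begin{itemize}
\item The derivative $Q'$ is found by equating two mixed partial derivatives of the integral of $r^2$
over the region bounded by $X+s\nu$. No evolution equation for $H$ or $d\mu$, no Laplacian, and no
integration by parts on $\Sigma_t$ is needed.
\item The equality case is deduced from the triangle inequality, for all $n\ge2$ at once and without
the classification of umbilic hypersurfaces.
\end{itemize}
Both devices have classical sources. Extracting identities for curvature integrals from Steiner's
expansion is standard in convex geometry \cite{S}, and the triangle inequality argument is the one behind
the Tait--Kneser theorem on osculating circles \cite{GTT}. The formula \eqref{eq-derivative} that we reach
is implicit in the computation of \cite{KM1}. What we offer is thus a more elementary route to the same
two nonnegative terms. Section 3 shows that, in the plane, some global step such as the covering
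argument is unavoidable.

For Theorem \ref{thm-ineq} we have no improvement on the short flow-free proof in \cite{K, KM2}.
It is stated there for $H>0$ but works for $H\ge0$, and we include it for completeness.

\section{Proof of the Theorems}

Take $O$ as the origin, and put $p=\la X,\nu\ra$ and $\lambda=\frac{n-2}{n-1}$. Let $A=d\nu$ be the shape
operator, $\kappa_1,\dots,\kappa_{n-1}$ its eigenvalues and $\Ao$ its trace-free part. We use three facts
from calculus.
\begin{enumerate}
\item[(a)] (Divergence theorem) If $\Sigma$ bounds $\Omega$, then $\int_\Sigma p\,d\mu=n\V(\Omega)$.
\item[(b)] (Moving domains) If the boundary of a smooth family of bounded regions $D_\tau$ has outward
normal speed $f$, then $\frac{d}{d\tau}\int_{D_\tau}\phi\,dx=\int_{\p D_\tau}\phi f\,d\mu$ for every smooth
function $\phi$ on $\R^n$.
\item[(c)] (Change of variables) If $\Phi$ is a smooth map from a Riemannian $n$-manifold to $\R^n$, not
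necessarily injective, then $\V(\Phi(Z))\le\int_Z|\det d\Phi|$ for every closed set $Z$.
\end{enumerate}

The differential of the map $(y,s)\mapsto y+s\nu(y)$ on $\Sigma\times\R$ multiplies the $i$-th principal
direction by $1+s\kappa_i$ and sends $\p_s$ to $\nu$. Its Jacobian is therefore
\begin{equation}\label{eq-J}
J(s)=\prod_{i=1}^{n-1}(1+s\kappa_i)=1+Hs+\frac12\left(\lambda H^2-|\Ao|^2\right)s^2+O(s^3),
\end{equation}
since $2\sum_{i<j}\kappa_i\kappa_j=H^2-|A|^2$ and $|A|^2=|\Ao|^2+\frac{H^2}{n-1}$. For the same reason, when
$|s|$ is small, the parallel hypersurface $\{y+s\nu(y)\}$ has outward normal $\nu(y)$ and area element $J(s)\,d\mu$.

\begin{prop}[Heintze--Karcher inequality \cite{HK, Ros, MR}] \label{prop-HK}
If an embedded hypersurface $\Sigma\subset\R^n$ with $H>0$ bounds $\Omega$, then
$$ n\V(\Omega)\le(n-1)\int_\Sigma\frac1H\,d\mu , $$
with equality exactly for round spheres.
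\end{prop}

\begin{proof}
Let $\rho=(n-1)/H$, and consider the closed set
$$ Z=\{(y,s)\in\Sigma\times[0,\infty):\ \dist(y-s\nu(y),\Sigma)=s\}. $$
Every $x\in\Omega$ equals $y-s\nu(y)$ for some $(y,s)\in Z$: take $y\in\Sigma$ nearest to $x$.
If $(y,s)\in Z$ and $x=y-s\nu(y)$, then the function $\frac12|\cdot-\,x|^2$ on $\Sigma$ has a minimum at $y$,
where its Hessian is $\mathrm{Id}-sA$. So the numbers $1-s\kappa_i$ are nonnegative. Their average is
$1-s/\rho$, whence $s\le\rho$ on $Z$. By (c) and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq-cover}
\begin{split}
\V(\Omega)&\le\int_ZJ(-s)\,ds\,d\mu\le\int_Z\Big(1-\frac s\rho\Big)^{n-1}ds\,d\mu\\
&\le\int_\Sigma\int_0^\rho\Big(1-\frac s\rho\Big)^{n-1}ds\,d\mu=\frac1n\int_\Sigma\rho\,d\mu .
\end{split}
\end{equation}

Spheres give equality. Conversely, equality in the last inequality of \eqref{eq-cover} forces the open set
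$\{0<s<\rho\}\setminus Z$ to be empty. As $Z$ is closed, $(y,\rho(y))\in Z$ for all $y$. The numbers
$1-\rho\kappa_i$ are then nonnegative with average zero, so $\rho A=\mathrm{Id}$. Hence $z=y-\rho\nu$ satisfies
$$ \dist(z,\Sigma)=\rho,\qquad dz=-\nu\,d\rho . $$
If $\rho$ is not constant, choose a regular arc $\gamma:[0,1]\to\Sigma$ along which $\dot\rho>0$.
The unit vector $\nu$ is not constant along it, because $\dot\nu=\dot\gamma/\rho$. Since $\dist(\cdot,\Sigma)$
is $1$-Lipschitz,
$$ \rho(1)-\rho(0)\le|z(1)-z(0)|=\left|\int_0^1\dot\rho\,\nu\,d\tau\right|
<\int_0^1\dot\rho\,d\tau=\rho(1)-\rho(0), $$
a contradiction. So $\rho$ and $z$ are constant, and $\Sigma$ is the sphere of radius $\rho$ about $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-monotone}]
Write
$$ V=\V(\Omega_t),\qquad W=\int_{\Sigma_t}r^2H\,d\mu,\qquad E=\int_{\Sigma_t}\frac{r^2|\Ao|^2}{H}\,d\mu . $$
By (b), $V'=\int_{\Sigma_t}H^{-1}d\mu$. For $t$ near a given time and $|s|$ small, $X+s\nu$ is an embedding and
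bounds a region $\Omega_{t,s}$. Its normal speed with respect to $s$ is $1$. Its normal speed with respect to
$t$ is $1/H$, \emph{independently of $s$}, because $\la\p_t\nu,\nu\ra=0$. (Here and below $H$, $r$ and $p$ are
evaluated on $\Sigma_t$.) By (b), the function $F(t,s)=\int_{\Omega_{t,s}}|x|^2dx$ satisfies
$$ \p_sF=\int_{\Sigma_t}G\,d\mu,\qquad \p_tF=\int_{\Sigma_t}\frac GH\,d\mu, $$
where $G=|X+s\nu|^2J(s)=(r^2+2ps+s^2)J(s)$. In particular $F$ is smooth, and
$\p_t\p_s^2F=\p_s^2\p_tF$ gives
\begin{equation}\label{eq-mixed}
\frac{\p}{\p t}\int_{\Sigma_t}\p_sG\,d\mu=\int_{\Sigma_t}\frac{\p_s^2G}{H}\,d\mu .
\end{equation}
At $s=0$ we have, by \eqref{eq-J},
$$ \p_sG=2p+r^2H,\qquad \p_s^2G=2+4pH+r^2\left(\lambda H^2-|\Ao|^2\right). $$
In view of (a), equation \eqref{eq-mixed} at $s=0$ reads
$$ 2nV'+W'=2V'+4nV+\lambda W-E . $$
Since $(n-1)Q=e^{-\lambda t}[\,n(n-1)V-W\,]$, it follows that
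\begin{equation}\label{eq-derivative}
\begin{split}
(n-1)e^{\lambda t}Q'&=n(n-1)V'-n(n-2)V-(W'-\lambda W)\\
&=(n+2)\left[(n-1)\int_{\Sigma_t}\frac1H\,d\mu-nV\right]+E .
\end{split}
\end{equation}
By Proposition \ref{prop-HK}, the bracket is nonnegative and vanishes exactly on round spheres.
The term $E$ is nonnegative and also vanishes on round spheres. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ineq}, following \cite{K, KM2}]
Let $X^T=X-p\nu$ be the tangential part of the position vector. The field $rX^T$ is $C^1$ on $\Sigma$,
even if $O\in\Sigma$, because $x\mapsto|x|x$ is $C^1$ on $\R^n$. Its divergence is
$$ \mathrm{div}_\Sigma(rX^T)=(n-1)r-rHp+\frac{|X^T|^2}{r}, $$
where the last term is read as $0$ at $O$. This integrates to zero over $\Sigma$. Using (a), $p\le r$ and
$H\ge0$, we obtain
$$ n(n-1)\V(\Omega)\le(n-1)\int_\Sigma r\,d\mu\le\int_\Sigma rHp\,d\mu\le\int_\Sigma r^2H\,d\mu . $$
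Equality in the middle step forces $X^T=0$, so $r^2$ is constant on $\Sigma$. Conversely, spheres centered
at $O$ give equality throughout.
\end{proof}

\section{The case of plane curves}

One may hope to bypass Proposition \ref{prop-HK} and to prove Theorem \ref{thm-monotone}, like
Theorem \ref{thm-ineq}, by pointwise inequalities and integration by parts on $\Sigma_t$. No such proof can
cover all dimensions. For $n=2$ we have $\lambda=0$ and $\Ao=0$, so \eqref{eq-derivative} becomes
$$ Q'=4\left[\int_{\Sigma_t}\frac1H\,d\mu-2\V(\Omega_t)\right]. $$
Thus $Q'\ge0$ is exactly the planar Heintze--Karcher inequality for $\Sigma_t$.

Moreover, a proof of the kind just described would apply to immersed curves, with $2\V(\Omega_t)$ read as
$\int_{\Sigma_t}p\,d\mu$, and for these the statement is false. Consider the closed curves of rotation
number two with support function
$$ h(\theta,t)=e^t+e^{3t/4}\cos(\theta/2),\qquad\theta\in\R/4\pi\mathbb Z,\quad t>0 . $$
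Their radius of curvature $h+h_{\theta\theta}$ is positive and equals $h_t$, so they solve \eqref{eq-flow}
after reparametrization. From $p=h$, $r^2=h^2+h_\theta^2$ and $H\,d\mu=d\theta$ we get
$$ Q(t)=\int_0^{4\pi}\left[h(h+h_{\theta\theta})-h^2-h_\theta^2\right]d\theta
=-2\int_0^{4\pi}h_\theta^2\,d\theta=-\pi e^{3t/2}, $$
which is strictly decreasing. Any proof of Theorem \ref{thm-monotone} must therefore use embeddedness, at
least for $n=2$. In ours this happens in the first inequality of \eqref{eq-cover}.

\begin{thebibliography}{99}

\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang,
\emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter--Schwarzschild manifold},
Comm. Pure Appl. Math. \textbf{69} (2016), 124--144.

\bibitem{GTT} \'E. Ghys, S. Tabachnikov and V. Timorin,
\emph{Osculating curves: around the Tait--Kneser theorem},
Math. Intelligencer \textbf{35} (2013), 61--66; arXiv:1207.5662.

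\bibitem{HK} E. Heintze and H. Karcher,
\emph{A general comparison theorem with applications to volume estimates for submanifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{HI} G. Huisken and T. Ilmanen,
\emph{The inverse mean curvature flow and the Riemannian Penrose inequality},
J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{K} K.-K. Kwong,
\emph{An extension of Hsiung--Minkowski formulas and some applications},
J. Geom. Anal. \textbf{26} (2016), 1--23; arXiv:1307.3025.

\bibitem{KM1} K.-K. Kwong and P. Miao,
\emph{A new monotone quantity along the inverse mean curvature flow in $\R^n$},
Pacific J. Math. \textbf{267} (2014), 417--422; arXiv:1212.1906.

\bibitem{KM2} K.-K. Kwong and P. Miao,
\emph{Monotone quantities involving a weighted $\sigma_k$ integral along inverse curvature flows},
Commun. Contemp. Math. \textbf{17} (2015), 1550014; arXiv:1402.0843.

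\bibitem{MR} S. Montiel and A. Ros,
\emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures},
in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

\bibitem{Reilly} R. C. Reilly,
\emph{Applications of the Hessian operator in a Riemannian manifold},
Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{Ros} A. Ros,
\emph{Compact hypersurfaces with constant higher order mean curvatures},
Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{S} R. Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
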